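# Wada Boundaries Forced by Topology: from the Pair of Pants to Arbitrary Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geodesics on a compact Riemannian manifold with three or more strictly convex exits are studied as a scattering system. For the hyperbolic pair of pants, Wada boundaries have been observed numerically. We prove that Wada points exist for every metric, in every dimension, whenever the fundamental group is infinite. They contain an invariant set with topological entropy at least $\delta$ and Hausdorff dimension at least $1+2\delta/\kappa$, where $\delta$ is the growth rate of the universal cover and $-\kappa^2$ is a lower curvature bound. On a surface, the Wada directions at every point have dimension at least $\delta/\kappa$, and the basin entropy at scale $\epsilon$ is at least $c\,\epsilon^{1-\delta/\kappa}$. Hyperbolic metrics attain these exponents. All boundary points are Wada points in nonpositive curvature and on surfaces without conjugate points. For the symmetric pair of pants we prove that the basin entropy at small scales increases as the exits close.

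## I. Introduction

A *Wada point* of three or more regions is a point on the boundary of all of them. The notion goes back to Yoneyama [1] and was brought into dynamics by Kennedy and Yorke [2]. It has since been reported in chaotic scattering [3], in binary black hole shadows [4] and in pp-wave spacetimes [5].

Most of this evidence is numerical. The standard rigorous criteria, due to Nusse and Yorke [6], concern planar maps and require control of the invariant manifolds of particular periodic orbits.

Motivated by cosmic topology, Rossetto, de Andrade and Müller [7] considered geodesics on a hyperbolic pair of pants with three funnels. Two numerical tests indicated that the escape basins have the Wada property. They also found that the basin entropy [8] grows as the aperture of the funnels decreases.

In constant negative curvature the first observation can be explained by a classical fact: every orbit of a non-elementary discrete group accumulates at every limit point. A general metric, however, may have conjugate points and stability islands. It is then not clear that even one Wada point survives.

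Our tool for this question is Morse's theory of geodesics that minimise length in the universal cover [9]. Several ideas below come from that theory.

- The proof of Theorem 1(a) adapts the principle that all weak KAM solutions have the same differential on the Aubry set [10].
- Schröder [11] proved uniqueness results for minimal rays on closed surfaces outside a countable set of directions. We use a simple statement of this kind.
- On closed manifolds, the entropy of the minimal geodesics is at least the volume growth [12, 13].
- The divergence of geodesics on surfaces without conjugate points goes back to Hopf and Green [14, 15].

Topological criteria for the existence of trapped orbits are also known [16]. To our knowledge, no earlier result deduces Wada points from the topology of the configuration space alone.

In this article we show that an infinite fundamental group is enough to produce Wada points, and we bound the size of the Wada set from below. These are Theorems 1, 2 and 4, which hold for arbitrary metrics. Theorems 3 and 5 contain proofs of the two observations of [7], the second one for small boxes.

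Section II fixes the geometric setting and Section III collects facts on minimising geodesics. Section IV defines the escape basins. Section V establishes the Wada property by three methods, and Section VI treats the basin entropy. Two longer estimates are left to the appendices.

## II. Manifolds with convex exits

Throughout, $M$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$. Its boundary is strictly convex and has components $N_1,\dots,N_k$, with $k\geq3$, called *exits*. We fix $\kappa>0$ such that the sectional curvature satisfies $K\ge-\kappa^2$. Such a $\kappa$ always exists.

We write $D$ for the diameter of $M$, $\tilde M$ for the universal cover and $\Gamma$ for the deck group. Geodesics have unit speed, $\gamma_v$ is the geodesic with initial vector $v$, and $\varphi_t$ is the geodesic flow. The *sky* $\Sigma_p$ is the sphere of unit vectors at an interior point $p$, which we identify with the sky of a lift of $p$. The letters $c,C$ denote positive constants that may depend on $M$ and $p$.

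Let $b$ be the distance to $\partial M$. For small $\rho>0$, the set $\{b<\rho\}$ is a disjoint union of collars of the exits, foliated by strictly convex level sets. We always take $\rho$ smaller than $b(p)$ for the base point under discussion. Convexity has two standard consequences.

**(C1)** In the collars, $b$ is concave along geodesics, and strictly so where its derivative vanishes. Hence a geodesic that enters the collar of $N_i$ from $\{b\ge\rho\}$ goes on to hit $N_i$, transversally. The exit time $\tau(v)\in(0,\infty]$ is continuous on interior unit vectors.

**(C2)** Any two points of $\tilde M$ are joined by a shortest geodesic, called a *minimiser*. It meets $\partial\tilde M$ at most at its endpoints.

We also need Toponogov's hinge inequality with only one minimising side [17]. Let $\alpha$ be a minimiser and $\gamma$ any geodesic, both starting at $p\in\tilde M$, at an angle $\theta$. As long as both are defined,

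$$d(\alpha(t),\gamma(t))\le \theta\,\frac{\sinh\kappa t}{\kappa}.\tag{1}$$

The boundary does not affect the proof. By (C2) and Hessian comparison, $h(s)=\cosh\big(\kappa\, d(\alpha(t),\gamma(s))\big)$ satisfies $h''\le\kappa^2h$ in the barrier sense. Also $h(0)=\cosh\kappa t$ and $h'(0^+)\le-\kappa\sinh\kappa t\cos\theta$. Therefore $h(t)\le1+\sinh^2\kappa t\,(1-\cos\theta)$, which implies (1).

## III. Minimising geodesics

A *ray* is a geodesic $[0,\infty)\to\tilde M$ that minimises between any two of its points. A *line* is such a geodesic defined on $\mathbb R$. Let $\mathcal L$ be the set of unit vectors of $M$ whose geodesics lift to lines. By (C1) it lies over $\{b\ge\rho\}$, and it is compact and invariant.

Suppose $\Gamma$ is infinite. Minimisers from $p$ to points tending to infinity subconverge to a ray, and the $\omega$-limit set of its projection lies in $\mathcal L$. So $\mathcal L$ is non-empty, and by Birkhoff's theorem it contains forward recurrent vectors. We denote by $\mathcal K$ the closure of the set of these vectors. The growth rate of the cover is

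$$\delta=\limsup_{R\to\infty}\frac1R\ln\#\{g\in\Gamma: d(p,gp)\le R\}.$$

For the rest of this section let $n=2$. Since $k\ge3$, the group $\Gamma$ is free and non-abelian. Thus $\tilde M$ is Gromov hyperbolic and $\delta>0$. Every point of the Gromov boundary $\partial_\infty$ is the endpoint of a ray from $p$, and two rays with the same endpoint stay a bounded distance apart.

For small $a>0$, the boundary carries a visual metric comparable to $e^{-a(\xi|\eta)_p}$, where $(\cdot|\cdot)_p$ is the Gromov product. Coornaert [18] proved that

$$\mathcal H^{\delta/a}(\partial_\infty)>0,\qquad c\,e^{\delta R}\le\#\{g: d(p,gp)\le R\}\le Ce^{\delta R},\tag{2}$$

where $\mathcal H^s$ denotes Hausdorff measure.

**Lemma 1.** *Let $\alpha,\alpha'$ be minimisers from an interior point $p\in\tilde M$ to distinct points $x,x'$, with distinct initial directions. Let $\sigma$ be a minimiser from $x$ to $x'$ that avoids $p$. Then one of the two closed arcs $I\subset\Sigma_p$ bounded by these directions has the following property. Every ray from $p$, and every minimiser from $p$ to $\partial\tilde M$, whose direction lies in $I$ meets $\sigma$.*

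*Proof.* Two minimisers from $p$ with distinct directions can meet again only at a common endpoint, since otherwise we would obtain a shortest path with a corner. In particular $\alpha\cap\alpha'=\{p\}$.

Choose a subarc of $\sigma$ that joins $\alpha$ to $\alpha'$ and is otherwise disjoint from them. Together with initial pieces of $\alpha$ and $\alpha'$, it forms a Jordan curve. As $\tilde M$ is a simply connected surface, this curve bounds a compact disc whose interior avoids $\partial\tilde M$. Near $p$ the disc fills one of the two sectors, and we let $I$ be the corresponding arc.

Let $\beta$ be a ray or minimiser as in the statement. If its direction is an endpoint of $I$, it passes through $x$ or $x'$. Otherwise it starts inside the disc and must meet the Jordan curve at a point other than $p$. By the first observation, that point lies on $\sigma$. ∎

## IV. Escape basins

The *escape basin* $B_i$ is the set of interior unit vectors whose geodesic leaves through $N_i$. The basins are open and disjoint, and the complement of their union is the trapped set $\mathcal T=\{\tau=\infty\}$. Hence $\partial B_i\subset\mathcal T$.

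We define the Wada set and the set of Wada directions at $p$ by

$$W=\bigcap_{i=1}^k\partial B_i,\qquad W_p=\bigcap_{i=1}^k\partial(B_i\cap\Sigma_p),$$

where the second boundary is taken in $\Sigma_p$. Both sets are closed and $W_p\subset W$. The Wada property is *complete* if every $\partial B_i$ equals $W$.

**Lemma 2.** *Let $\alpha$ be a minimiser of length at most $R$ from $p$ to a lift of a point of $N_i$. Every direction at $p$ making an angle less than $\rho\kappa/\sinh\kappa R$ with $\alpha$ belongs to $B_i$.*

*Proof.* Let $w$ be such a direction, and let $t$ be the first time at which $\alpha$ or $\gamma_w$ reaches the boundary. By (1), the other geodesic is then in the collar of the same exit. By (C1), both leave through that exit. ∎

The pair of pants $\mathbb Y=\mathbb D/\Gamma$ of [7] fits this setting. Here $\mathbb D$ is the Poincaré disc, and $\Gamma$ has a fundamental polygon $\mathcal F$ bounded by four geodesics. We take for $M$ a closed neighbourhood of the convex core of arbitrarily large radius, so that $\tilde M\subset\mathbb D$ contains the origin in its interior. A geodesic that leaves $M$ runs to infinity in the corresponding funnel. Its exit depends only on its forward endpoint on $\partial\mathbb D$, and it is trapped exactly when that endpoint is in the limit set $\Lambda$.

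In the basin plots of [7], the point $z\in\mathcal F\setminus\{0\}$ represents the geodesic that starts at $z$ perpendicular to the radius and moves anticlockwise. This geodesic is an arc of a circle whose centre has modulus $(|z|+|z|^{-1})/2$. Its forward endpoint is therefore $e^{i\psi(z)}$, with

$$\psi(z)=\arg z+\frac\pi2-2\arctan|z|.\tag{3}$$

Thus on each circle $|z|=r$ the plot is a rotated copy of the sky of the origin.

## V. The Wada property

### A. The recurrence method

This method works in any dimension and needs no assumption on the metric.

**Theorem 1.** *Suppose that $\pi_1(M)$ is infinite.*

*(a) The non-empty compact invariant set $\mathcal K$ is contained in $W$. More precisely, let $v\in\mathcal L$ be recurrent and let $x$ be any point of $\partial M$. Then $v$ is a limit of vectors with the same base point whose geodesics leave $M$ at $x$.*

*(b) The topological entropy of the flow on $\mathcal K$ is at least $\delta$.*

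*(c) $\dim_H\mathcal K\ge1+2\delta/\kappa$.*

*Proof.* We prove (a) here, and (b) and (c) in Appendix A. Let $\gamma$ be a line lifting $\gamma_v$, and put $q=\gamma(0)$. For each integer $m\geq1$ choose a lift $x_m$ of $x$ with $d(\gamma(m),x_m)\le D$. Define

$$f_m(t)=t-m+d(\gamma(t),x_m),\qquad 0\le t\le m.$$

By the triangle inequality, $f_m$ is non-decreasing and 2-Lipschitz. Since $\gamma$ minimises, $|f_m|\le D$. A subsequence therefore converges locally uniformly to a bounded non-decreasing function $f$ on $[0,\infty)$.

By recurrence there are $s_j\to\infty$ and $g_j\in\Gamma$ with $g_j\dot\gamma(s_j)\to\dot\gamma(0)$. Since $f$ has a finite limit, $f(s_j)-f(s_j-1)\to0$. We can thus choose $m_j\ge2s_j$ in the subsequence such that

$$f_{m_j}(s_j)-f_{m_j}(s_j-1)\to0 .$$

Put $y_j=g_jx_{m_j}$. Because $g_j\gamma(s_j)\to q$ and $g_j\gamma(s_j-1)\to\gamma(-1)$, we obtain

$$d(\gamma(-1),y_j)-d(q,y_j)\to1,\qquad d(q,y_j)\to\infty .\tag{4}$$

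Let $w_j$ be the direction of a minimiser from $q$ to $y_j$. By (C2), its projection leaves $M$ exactly at $x$. Moreover, (4) gives

$$d(\gamma(-1),\gamma_{w_j}(1))\ge d(\gamma(-1),y_j)-\big(d(q,y_j)-1\big)\to2 .$$

If $w$ is a limit point of the $w_j$, the broken geodesic of length 2 from $\gamma(-1)$ through $q$ to $\gamma_w(1)$ is therefore a shortest path. It has no corner, so $w=\dot\gamma(0)$. This proves the precise statement.

Taking $x$ in each exit shows that $v$ lies in the closure of every basin. As $v$ is trapped, $v\in W$. Since $W$ is closed, $\mathcal K\subset W$. ∎

The hypothesis is automatic for surfaces. For an orientable 3-manifold it holds as soon as one exit is not a sphere, because $b_1(M)\ge\frac12b_1(\partial M)$.

### B. The sector method

On a surface, Wada points can be seen from every base point.

**Theorem 2.** *Let $n=2$. For every interior point $p$ we have $\mathcal H^{\delta/\kappa}(W_p)>0$. In particular, $\dim_HW_p\ge\delta/\kappa>0$.*

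*Proof.* Let $\mathcal R\subset\Sigma_p$ be the set of directions of rays, and let $e:\mathcal R\to\partial_\infty$ be the endpoint map, which is onto.

*Step 1: only countably many $\xi\in\partial_\infty$ have more than one preimage.* Let $v\ne w$ be two preimages of $\xi$. Then $d(\gamma_v(t),\gamma_w(t))\le H$ for some $H$ and all $t$. Apply Lemma 1 with $x=\gamma_v(m)$ and $x'=\gamma_w(m)$, for integers $m>H$. One of the two arcs occurs for infinitely many $m$, and we call it $I_\xi$.

A ray with direction in $I_\xi$ passes within $H$ of $\gamma_v(m)$ for all these $m$, so it ends at $\xi$. If two closed arcs of a circle intersect, one contains an endpoint of the other. The endpoints of $I_\xi$ are directions of rays to $\xi$, so the arcs belonging to different points $\xi$ are disjoint. They have positive length, so there are countably many.

*Step 2: if $v$ is the only preimage of $\xi$, then $v\in W_p$.* Fix $i$, and choose lifts $x_m$ of a point of $N_i$ within distance $D$ of $\gamma_v(m)$. Then $x_m\to\xi$. The directions of minimisers from $p$ to $x_m$ belong to $B_i$. Each of their limit points is the direction of a ray ending at $\xi$, and so equals $v$.

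*Step 3: $e$ is Hölder continuous with exponent $a/\kappa$.* Let $v,w\in\mathcal R$ make an angle $\theta<\kappa$, and put $t=\kappa^{-1}\ln(\kappa/\theta)$. By (1), $d(\gamma_v(t),\gamma_w(t))\le1$. Hence $(\gamma_v(s)|\gamma_w(s))_p\ge t-\frac12$ for all $s\ge t$. The visual distance between $e(v)$ and $e(w)$ is therefore at most $Ce^{-at}\le C\theta^{a/\kappa}$.

By Steps 1 and 2, $e(W_p\cap\mathcal R)$ omits only a countable set. Step 3 and (2) now give

$$0<\mathcal H^{\delta/a}(\partial_\infty)\le C\,\mathcal H^{\delta/\kappa}(W_p).\qquad ∎$$

Both dimension bounds are sharp. For $\mathbb Y$ we have $\kappa=1$, and Sullivan [19] showed that $\Lambda$ carries a measure for which balls of small radius $r$ centred on $\Lambda$ have mass comparable to $r^\delta$. The trapped directions at $p$ form a smooth image of $\Lambda$, so $\dim_HW_p=\delta$. The set $\mathcal K$ consists of vectors with both endpoints in $\Lambda$, so $\dim_H\mathcal K=1+2\delta$.

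### C. The lifting method

We now give conditions under which every boundary point is a Wada point.

**Theorem 3.** *Suppose that $K\le0$, or that $n=2$ and $M$ has no conjugate points. Then $W_p=\mathcal T\cap\Sigma_p$ for every interior point $p$. Consequently $\partial B_1=\dots=\partial B_k=\mathcal T$.*

*Proof.* Fix a trapped vector $v\in\Sigma_p$ and an exit $N_i$. We must approximate $v$ by vectors of $B_i\cap\Sigma_p$.

The set $\{b\ge\rho/2\}$ is a compact connected manifold with boundary, and it contains $\gamma_v$ by (C1). So there is $D'$ such that, for every $t$, some smooth path $\zeta$ in this set joins $\gamma_v(t)$ to the collar of $N_i$ and has length at most $D'$. Take $t>D'+1$.

The map $\exp_p$ is a local diffeomorphism on $\{sw: w\in\Sigma_p,\ 0\le s<\tau(w)\}$. Lift $\zeta$ as $\zeta(u)=\exp_p(s(u)w(u))$, starting from $tv$. The Gauss lemma gives $|s(u)-t|\le D'$, and $b\circ\zeta\ge\rho/2$ gives

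$$\tau(w(u))\ge s(u)+\rho/2.$$

These inequalities confine the lift to a compact subset of the domain, so it exists along the whole path. Its final direction belongs to $B_i$, by (C1).

If $K\le0$, Rauch's theorem gives $|\zeta'|\ge s|w'|$. The final direction is then within $D'/(t-D')$ of $v$, and we let $t\to\infty$.

Now let $n=2$. Let $J_w$ be the scalar Jacobi field along $\gamma_w$ with $J_w(0)=0$ and $J_w'(0)=1$, so that $|\zeta'|\ge J_w(s)|w'|$. Put

$$F_t(w)=\int_{t-D'}^{\tau(w)}J_w(s)^{-2}\,ds,$$

with $F_t(w)=0$ if $\tau(w)\le t-D'$.

We claim that $F_t(w)$ decreases to zero for each $w$. This is clear if $\tau(w)<\infty$. Otherwise, let $Y$ be a Jacobi field that vanishes at time $-\rho/2$ and is positive afterwards. Then $(Y/J_w)'=-Y(0)J_w^{-2}$, so $\int_1^\infty J_w^{-2}<\infty$, which proves the claim.

Sturm comparison gives $J_w'/J_w\le\kappa\coth\kappa$ for $s\ge1$. Along the lifted path it follows that

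$$F_t(w)\ge\int_s^{s+\rho/2}J_w^{-2}\ge c\,J_w(s)^{-2}.$$

Suppose that an arc centred at $v$ misses $B_i$. Then $w(u)$ sweeps over one of its two halves, and some half $U$ is swept for arbitrarily large $t$. For these $t$,

$$D'\ge\int J_{w(u)}(s(u))\,|w'(u)|\,du\ge c\int_UF_t(w)^{-1/2}\,dw .$$

The right-hand side tends to infinity by monotone convergence, which is a contradiction. ∎

The map $e^{i\psi}$ defined by (3) is continuous and open. Hence, in the plots of [7], all three colours have the same boundary $\{e^{i\psi}\in\Lambda\}$. This holds for every choice of parameters giving three funnels.

Theorem 3 also applies to light rays in a plane containing the centres $x_j$ of two or more Majumdar–Papapetrou black holes, a system examined numerically in [4] for two holes. The optical metric is $U^4|dx|^2$, with $U=1+\sum_j m_j/|x-x_j|$. In the plane, $\ln U$ is the logarithm of a sum of exponentials of harmonic functions, so it is subharmonic and $K\le0$. The quantity $rU^2$ is strictly decreasing in the distance $r$ to a centre when $r$ is small, and strictly increasing when $r$ is large. Small circles around the holes and one large circle are therefore strictly convex exits. The planar basins have the complete Wada property for all masses and separations.

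Completeness cannot be expected for all metrics. Give a neighbourhood of $N_1$ in a surface the metric $dr^2+f(r)^2d\theta^2$, with $r$ increasing towards $N_1$. Choose $r_1<r_2$ with $f(r_1)=1$, $f(r_2)=2$, $f'(r_2)=0$, and $f'>0$ beyond $r_2$. The closed geodesic $r=r_2$ lies in $\partial B_1$. Nearby geodesics have Clairaut constant close to 2, so they cannot cross $r=r_1$ and never reach another exit.

## VI. Basin entropy

Let $n=2$. For $\theta\in\Sigma_p$, let $P_i(\theta)$ be the fraction of the arc of length $\epsilon$ centred at $\theta$ that lies in $B_i$. Let $P_0(\theta)$ be the trapped fraction. We define

$$S_p(\epsilon)=-\frac1{2\pi}\int_{\Sigma_p}\sum_{i=0}^kP_i\ln P_i\,d\theta .$$

This is the basin entropy of [8], averaged over the position of the grid, with trapping counted as one more outcome.

**Theorem 4.** *For every metric on a surface as above and every interior point $p$, there is $c>0$ such that $S_p(\epsilon)\ge c\,\epsilon^{1-\delta/\kappa}$ for all small $\epsilon$.*

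*Proof.* Define $R$ by $\epsilon=\rho\kappa e^{-\kappa(R+D)}$. By (2) there is $C_0$ such that the shell $R-C_0<d(p,\cdot)\le R$ contains at least $ce^{\delta R}$ points of $\Gamma p$. Among them we can select $y_1,\dots,y_N$ at mutual distances greater than $C_0+6D$, with

$$N\ge c\,e^{\delta R}\ge c\,\epsilon^{-\delta/\kappa}.$$

Within distance $D$ of $y_j$, choose points $x_j$ and $x_j'$ lying over $N_1$ and $N_2$ respectively. Let $w_j$ and $w_j'$ be the directions of minimisers from $p$ to these points. By Lemma 2, the arc of radius $\epsilon$ around $w_j$ lies in $B_1$, and the one around $w_j'$ lies in $B_2$.

Let $\sigma_j$ be a minimiser from $x_j$ to $x_j'$. It stays within $2D$ of $y_j$, so it avoids $p$ when $\epsilon$ is small. Lemma 1 provides an arc $I_j$ with endpoints $w_j$ and $w_j'$.

These arcs are disjoint. Otherwise some $I_j$ would contain an endpoint of another arc $I_l$. The corresponding minimiser, of length at most $R+D$, would meet $\sigma_j$ at a point $z$ with $d(p,z)\ge R-C_0-2D$. Its remaining length would be at most $C_0+3D$. This gives $d(y_j,y_l)\le2D+(C_0+3D)+D$, contrary to the choice of the points.

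Along $I_j$ the function $P_1$ passes from 1 to 0, and it is $1/\epsilon$-Lipschitz. It therefore takes values in $[\frac14,\frac34]$ on a subset of $I_j$ of length at least $\epsilon/2$. On that subset $-P_1\ln P_1>\frac15$. Hence $S_p(\epsilon)\ge N\epsilon/(20\pi)$. ∎

For $\mathbb Y$, the regularity of Sullivan's measure implies

$$\big|\{\theta:\operatorname{dist}(e^{i\theta},\Lambda)\le\eta\}\big|\le C\eta^{1-\delta}.\tag{5}$$

An arc with no trapped direction has a single colour. So $S_p(\epsilon)\le C\epsilon^{1-\delta}$ in this case, and Theorem 4 is sharp.

We finally turn to the symmetric family of [7]. The sides of $\mathcal F$ lie on the circles orthogonal to $\partial\mathbb D$ with centres $\pm s$ and $\pm\bar s$, where $s=|s|e^{i\pi/4}$. The aperture is

$$\Omega=\frac\pi2-2\arccos\frac1{|s|}\in\Big(0,\frac\pi2\Big).$$

Let $H(z)$ be the entropy of the colour fractions in the part of $\mathcal F$ covered by the square of side $\epsilon$ centred at $z$. The basin entropy $S_\Omega(\epsilon)$ of the plot is the Euclidean mean of $H$ over $\mathcal F$.

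**Theorem 5.** *For each $\Omega$ there are $c,C>0$ such that, for small $\epsilon$,*

$$c\,\epsilon^{1-\delta(\Omega)}\le S_\Omega(\epsilon)\le C\epsilon^{1-\delta(\Omega)}.$$

*The exponent $\delta(\Omega)$ is strictly decreasing. Hence, if $\Omega<\Omega'$, then $S_\Omega(\epsilon)/S_{\Omega'}(\epsilon)\to\infty$ as $\epsilon\to0$.*

*Proof.* On a square centred at $z$ with $|z|=r\ge2\epsilon$, the function $\psi$ varies by at most $C\epsilon/r$. So $H(z)=0$ unless $e^{i\psi(z)}$ is within $C\epsilon/r$ of $\Lambda$. Since $H\le\ln3$, equations (3) and (5) give

$$S_\Omega(\epsilon)\le C\epsilon^2+C\int_0^1(\epsilon/r)^{1-\delta}\,r\,dr\le C\epsilon^{1-\delta}.$$

For the lower bound, fix a closed annulus around the origin in the interior of $\mathcal F$. The map $e^{i\psi}$ is Lipschitz near this annulus. Perform the construction of Theorem 4 in the sky of the origin at scale $A\epsilon$, with $A$ a large constant.

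By (3), each circle of the annulus then contains at least $c\epsilon^{-\delta}$ disjoint arcs. The square centred at one end of such an arc has only colour 1, and the square at the other end has only colour 2. The fraction of colour 1 is a $C/\epsilon$-Lipschitz function of the centre. So $H>\frac15$ on a length at least $c\epsilon$ of each arc. Integrating over the radius gives the lower bound.

The monotonicity of $\delta(\Omega)$ is proved in Appendix B. ∎

## Conclusions

Wada points of the geodesic flow do not depend on hyperbolic geometry. With three or more strictly convex exits and an infinite fundamental group, no change of the metric in the interior can remove them. The topology also bounds their dimension from below and, on surfaces, the basin entropy. The hyperbolic pair of pants attains these bounds.

The metric does decide whether *all* boundary points are Wada points. This is so under the hypotheses of Theorem 3, and it fails in the example at the end of Section V.

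Three questions remain. We do not know whether Wada points must exist when $\pi_1(M)$ is finite. For arbitrary metrics in dimension $n\ge3$, we do not know whether every sky contains one. Finally, Theorem 5 orders the entropies of two apertures at small scales, and does not assert monotonicity at each fixed box size.

## Appendix A: Entropy and dimension of $\mathcal K$

**Proof of Theorem 1(b).** We adapt the counting argument for closed manifolds [12, 13]. Let $h$ be the topological entropy of the flow on $\mathcal L$, and let $\eta>0$. Choose $r>0$ such that every non-trivial deck transformation moves every point by more than $10r$.

For a large $T$, there is a set $E\subset\mathcal L$ with $\#E\le e^{(h+\eta)T}$ such that every orbit in $\mathcal L$ stays within $r$ of the orbit of an element of $E$ during $[0,T]$.

Minimisers between points of $\Gamma p$ stay over $\{b\ge\rho\}$, and limits of longer and longer ones are lines. By compactness there is $L$ with the following property. Any piece of length $T$ of such a minimiser, at distance at least $L$ from both ends, projects to a curve that stays within $2r$ of the geodesic of some element of $E$.

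For each $g$ with $R-1<d(p,gp)\le R$, choose a minimiser from $p$ to $gp$. Put $m=\lfloor(R-1-2L)/T\rfloor$, and cut the time interval $[L,L+mT]$ into $m$ blocks of length $T$. Labelling each block by an element of $E$ assigns to $g$ a word in $E^m$.

Suppose that $g$ and $g'$ have the same word. Their projected minimisers are $4r$-close during $[L,L+mT]$. Some $g_0\in\Gamma$ with $d(p,g_0p)\le2L+4r$ brings the second minimiser within $4r$ of the first at time $L$. By the choice of $r$, the lifts remain $4r$-close until time $L+mT$. Therefore

$$d(gp,g_0g'p)\le2(L+T+1)+4r.$$

Each word is thus shared by a bounded number of elements, and the shell contains at most $Ce^{(h+\eta)R}$ orbit points. It follows that $\delta\le h$.

By the variational principle, $h$ is the supremum of the entropies of ergodic measures on $\mathcal L$. By Poincaré recurrence, these measures are supported in $\mathcal K$. ∎

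**Proof of Theorem 1(c).** The passage from entropy to dimension follows the approach of Young [20]. We use the Sasaki metric on unit vectors.

A line has no conjugate points. By Rauch's theorem, a normal Jacobi field along it that vanishes at $t_0$ satisfies $|J(t)|\le|J'(t_0)|\sinh(\kappa|t-t_0|)/\kappa$. Every normal Jacobi field is the sum of one vanishing at 0 and one vanishing at 1, and this decomposition is uniformly bounded on the compact set $\mathcal L$. The Jacobi equation bounds $|J'|$ in terms of the maximum of $|J|$ on a unit interval. Hence

$$\|d\varphi_t\|\le Ce^{\kappa|t|}\quad\text{on }\mathcal L .$$

Let $\mu$ be an ergodic measure on $\mathcal L$ with entropy $h_\mu$, and let $\eta>0$. Choose $T$ large enough that $Ce^{\kappa T}<\lambda:=e^{(\kappa+\eta)T}$. We may assume that $\varphi_T$ is ergodic for $\mu$, since this excludes only countably many $T$. The maps $\varphi_{\pm T}$ expand small distances in $\mathcal L$ by a factor of at most $\lambda$. Put

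$$V_m(v,r)=\{u\in\mathcal L: d(\varphi_{jT}u,\varphi_{jT}v)\le r\ \text{ for all }|j|\le m\}.$$

For small $r$, let $B$ be the ball in $\mathcal L$ with centre $v$ and radius $r_m=\frac12r\lambda^{-m}$. Then $B\subset V_m(v,r/2)$, and so $\varphi_sB\subset V_m(v,r)$ for $|s|\le r/2$. Short geodesics minimise, so those translates with $s\in3r_m\mathbb Z$ are disjoint. They all have the same measure. For large $m$ this gives

$$\mu(B)\le\frac{6r_m}{r}\,\mu(V_m(v,r)).\tag{A1}$$

The Brin–Katok theorem [21], in its two-sided form (see [20, 22]), states that for $\mu$-almost every $v$,

$$\lim_{r\to0}\ \liminf_{m\to\infty}\ -\frac1{2m}\ln\mu(V_m(v,r))=Th_\mu .$$

Together with (A1), this shows that the lower local dimension of $\mu$ is at least $1+2h_\mu/(\kappa+\eta)$ almost everywhere. By the mass distribution principle, the same bound holds for $\dim_H\mathcal K$. Now let $\eta\to0$, and take the supremum over $\mu$ using part (b). ∎

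## Appendix B: The exponent decreases with the aperture

The argument is a form of Thurston's strip deformation (see [23]). Let $Q$ be the reflection in the imaginary axis, and let $R_+$ and $R_-$ be the reflections in the sides centred at $s$ and $\bar s$. The generators in [7] are

$$g_1(z)=\frac{sz+1}{z+\bar s}=R_+Q(z),\qquad g_2(z)=\frac{sz-1}{\bar s-z}=QR_-(z).$$

Let $G$ be the group generated by the reflections in the four sides of $\mathcal F$. Both $\Gamma$ and $G$ have index two in $\langle Q,R_+,R_-\rangle$, with $Q$ in the other coset. Since $Q$ fixes the origin, $\Gamma\cdot0=G\cdot0$. So $\delta(\Omega)$ is the growth rate of $G\cdot0$.

Let $\Omega<\Omega'$, and use primes for the objects belonging to $\Omega'$. Then $\mathcal F\subset\mathcal F'$. Let $\ell<\ell'$ be the distances from the origin to the sides of the two polygons. Corresponding sides are at distance $\ell'-\ell$, measured along a diagonal.

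The nearest-point retraction $\mathcal F'\to\mathcal F$ maps each side into the corresponding side. It therefore extends to a map $\Pi:\mathbb D\to\mathbb D$ that intertwines $G'$ with $G$. Extend $u=d(\cdot,\mathcal F)$ from $\mathcal F'$ to a $G'$-invariant function. In Fermi coordinates about a side of $\mathcal F$, the metric is $du^2+\cosh^2u\,dy^2$. Hence any geodesic $\zeta$ satisfies, almost everywhere,

$$|\zeta'|^2\ge|(u\circ\zeta)'|^2+|(\Pi\circ\zeta)'|^2.\tag{B1}$$

Let $g\in G$ and $g'\in G'$ be given by the same reduced word of length $m$. The segment from $0$ to $g'0$ crosses $m$ walls of the tiling by copies of $\mathcal F'$. On each wall $u\ge\ell'-\ell$. The function $u$ vanishes at both ends of the segment and somewhere between any two consecutive walls. Its total variation is therefore at least $2m(\ell'-\ell)$.

The image of the segment under $\Pi$ joins $0$ to $g0$, and $d(0,g0)\le2m\ell$. Minkowski's inequality and (B1) give

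$$d(0,g'0)^2\ge d(0,g0)^2+4m^2(\ell'-\ell)^2\ge\Big[1+\Big(\frac{\ell'-\ell}{\ell}\Big)^2\Big]\,d(0,g0)^2 .$$

Since $\delta(\Omega)>0$, we conclude that

$$\delta(\Omega')\le\Big[1+\Big(\frac{\ell'-\ell}{\ell}\Big)^2\Big]^{-1/2}\delta(\Omega)<\delta(\Omega).\qquad ∎$$
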